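\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{defin}{Definition}
\newcommand{\Rop}{\mathcal{R}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\qop}{\mathbf{q}}
\newcommand{\pop}{\mathbf{p}}
\newcommand{\pf}{\noindent\emph{Proof}:~~}
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\LARGE\bf Solutions of the tetrahedron equation\\[2mm] with a temperature parameter}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct solutions of the tetrahedron equation which contain a temperature-like parameter $m$ and have a three-dimensional critical point at $m=0$. The rapidity of a lattice plane is a vector $v_j$ of arbitrary length. One linear lemma gives three kinds of solutions. The first has strictly positive Gaussian weights and solves the $D$-simplex equation for every $D$. The second is a six-parameter canonical mapping, which reduces at $m^2v_j^2=1$ to the three-parameter Gaussian mapping of von Gehlen, Pakuliak and Sergeev. The third has two-valued spins and weights linear in $m$. We calculate the free energy of the positive and of the two-state model exactly. Its singular part is proportional to the volume of the hyperbolic octahedron with vertices $\pm mv_j$ and behaves as $|m|^3$. For the positive model we also obtain the correlation functions on an irregular lattice of planes.
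\\[3mm]
{\it AMS subject classes:} 82B23, 82B27;~~~{\it keywords:} 3D integrable models, phase transitions
\end{abstract}

\section*{Introduction}

The Yang-Baxter equation is useful in the theory of phase transitions because some of its solutions contain a temperature. For its three-dimensional analogue, the tetrahedron equation (TE), such solutions have been hard to find. Zamolodchikov's two-state weights \cite{Zam}, whose partition function is due to Baxter \cite{Bax}, depend only on the three angles between the lattice planes. The same holds for the $N$-state and free boson models of Bazhanov and Baxter \cite{BB}. Baxter and Forrester \cite{BF} gave evidence that the Zamolodchikov model is critical.

Following Mangazeev and Stroganov \cite{MS}, von Gehlen, Pakuliak and Sergeev \cite{GPS} enlarged this class by modifying the equation. Their cyclic and Gaussian weights have three parameters per vertex, and these vary over the lattice according to Hirota-type equations. The weights are in general not positive. Whether such models can describe 3D phase transitions was left open in \cite{GPS}, and the Gaussian model was named as a candidate.

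Since then, Sergeev \cite{Ser} has given evidence, based on a conjecture, for a transition in the chessboard model. Mangazeev, Bazhanov and Sergeev \cite{MBS} found non-negative weights with infinitely many discrete states. Large families of solutions have been built from quantum dilogarithms \cite{IKSTY,BKMS}. We know of no earlier solution of the TE, modified or not, for which a three-dimensional critical singularity in a temperature variable has been proved.

In this paper we give such solutions. We allow the normal vectors of the lattice planes to have arbitrary lengths, and their common scale $m$ plays the role of the temperature. A weight then has six parameters instead of three, and the TE has nine instead of Zamolodchikov's five. The equation needs no modification. We obtain:
\begin{itemize}
\item strictly positive solutions of the $D$-simplex equation \cite{BS82}, for every $D$ and every quadratic energy density (Proposition \ref{simplex});
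\item a TE for the generic linear canonical mapping which conserves the three centers of \cite{GPS}, with the Gaussian mapping of that paper as a special case (Proposition \ref{boson});
\item a two-state solution, with scalar factor exactly one (Propositions \ref{fermion} and \ref{colour});
\item the exact free energy and its singularity (Proposition \ref{free}), and correlation functions on irregular lattices (Proposition \ref{corr}).
\end{itemize}

Several of our tools are known. The discretization is the box scheme of numerical analysis \cite{BR}, or the one-point quadrature of \cite{FB}; what we add is its invariance under moving the planes. Linear solutions of simplex equations are studied in \cite{KKS,DK}. Free fermions were first used to solve the TE by Bazhanov and Stroganov \cite{BS84}, and we have not determined whether their weights are a specialization of ours. The removal of the fermionic signs is a form of lattice bosonization \cite{CKR}. Proposition \ref{corr} is modelled on the planar formulas of Kenyon \cite{Ken} and of Boutillier, de Tili\`ere and Raschel \cite{BTR}.

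All our models are free field models. We do not deform the interacting Fermat curve weights, nor the inhomogeneous Hirota backgrounds of \cite{GPS}.

\section{The flip of a rhombic dodecahedron}\label{secflip}

The lattice is formed by planes $v_j\cdot x=b_j$ in $\mathbb{R}^D$, and we call $v_j$ the rapidity of the $j$-th plane. We mostly use the dual picture. A vertex where the planes $1,\dots,D$ meet is replaced by a \emph{cell}. This is the parallelepiped with corners $\sum_j\epsilon_jv_j$, $\epsilon_j=\pm1$, measured from its center. Its volume is $V=2^D|\det(v_1,\dots,v_D)|$. Links of the lattice become faces of cells, and the regions between the planes become corners.

\begin{defin}
A jet on a cell is a pair $J=(y,g)$, where $y$ lies in a fixed vector space $U$ and $g$ is a linear map from $D$-space to $U$. Its value on the face with center $\pm v_j$ is $y\pm g(v_j)$.
\end{defin}

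Moving a plane through a vertex involves $D+1$ planes. Let $u_k=\pm v_k$, $k=1,\dots,D+1$, and suppose that
\begin{equation}\label{circuit}
\sum_k c_ku_k=0,\qquad \sum_k c_k=1 .
\end{equation}
Among the $2^{D+1}$ corners $\sum_k\epsilon_ku_k$, those with $\epsilon_k=\pm1$ form a cell $k^\pm$ with center $\pm u_k$. Let $\T_+$ be the collection of the cells $k^+$, and $\T_-$ that of the cells $k^-$. For $k\ne l$ the cells $k^\pm$ and $l^\pm$ share an \emph{inner} face with center $\pm(u_k+u_l)$. The \emph{outer} face with center $u_k-u_l$ belongs to $k^+$ and to $l^-$.

For real rapidities, any $D$ of them independent, the signs can be chosen so that all $c_k>0$. By Cramer's rule $c_k$ is then proportional to the volume of $k^\pm$. For $D=3$, $\T_\pm$ are the two dissections of a rhombic dodecahedron into four parallelepipeds. The next statement uses only (\ref{circuit}), so it holds for complex rapidities as well.

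\begin{prop}\label{flip}
Let $J_k=(y_k,g_k)$ be jets on the cells $k^+$ whose values agree on the inner faces. On the cells $k^-$ define
\begin{equation}\label{refl}
J_k'=2J-J_k,\qquad J=(y,g)=\sum_l c_lJ_l .
\end{equation}
Then the $J_k'$ agree on the inner faces of $\T_-$, and they take the same values as the $J_k$ on the outer faces. A linear equation satisfied by all $J_k$ is satisfied by all $J_k'$. For every quadratic form $\En$,
\begin{equation}\label{energy}
\sum_kc_k\,\En(J_k')=\sum_kc_k\,\En(J_k).
\end{equation}
\end{prop}
\pf By assumption $F_{kl}=y_k+g_k(u_l)$ is symmetric in $k,l$. Multiplying $F_{kl}=F_{lk}$ by $c_l$ and summing over all $l$ gives $y_k=y+g(u_k)$. Therefore
\[
y_k'-g_k'(u_l)=F_{kl}-2g(u_k+u_l),\qquad
y_l'+g_l'(u_k)=2y_k-F_{kl}=y_k-g_k(u_l).
\]
The first expression is symmetric in $k,l$, which is the claim for the inner faces. The second equation is the claim for the outer faces. Linear equations are preserved because (\ref{refl}) is linear. Finally, $\sum_kc_k\En(2J-J_k)=4\En(J)-4\En(J)+\sum_kc_k\En(J_k)$.
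\epf

\section{Positive Boltzmann weights and the $D$-simplex equation}

Let the rapidities be real, and place a spin $\sigma_\epsilon\in U=\mathbb{R}^d$ at each corner of a cell. The spins define a jet by
\begin{equation}\label{spinjet}
y=2^{-D}\sum_\epsilon\sigma_\epsilon,\qquad g(v_j)=2^{-D}\sum_\epsilon\epsilon_j\,\sigma_\epsilon .
\end{equation}
Its value on a face is the mean of the spins of that face, so the jets of adjacent cells agree there. For a real quadratic form $\En$ we take the Boltzmann weight of the cell to be
\begin{equation}\label{W}
W=\exp\left(-\tfrac12\,V\,\En(y,g)\right)>0 .
\end{equation}
The main example has $d=1$, so that $g$ is a vector, and
\begin{equation}\label{KG}
\En(y,g)=|g|^2+m^2y^2 .
\end{equation}

The spin $\sigma_+$ at the corner $\epsilon=(+,\dots,+)$ occurs only in $\T_+$, and the spin $\sigma_-$ at the opposite corner only in $\T_-$. We call the other spins outer.

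\begin{prop}\label{simplex}
Let any $D$ of the rapidities be independent, and choose the signs so that $c_k>0$. Then for all values of the outer spins the weights (\ref{W}) satisfy the $D$-simplex equation
\begin{equation}\label{IRC}
\int d\sigma_+\prod_{k=1}^{D+1}W_{k^+}=\int d\sigma_-\prod_{k=1}^{D+1}W_{k^-} .
\end{equation}
Both sides are finite for (\ref{KG}) with any real $m$, and whenever $\En(y,g)>0$ for all $y\neq0$.
\end{prop}
\pf Let $\bar\sigma$ and $\bar\sigma_k$ be the means of $\sigma_\epsilon$ and of $\epsilon_k\sigma_\epsilon$ over all $2^{D+1}$ corners. Impose the relation $\sum_kc_k\bar\sigma_k=0$. It contains $\sigma_\pm$ with the coefficients $\pm2^{-D-1}$. So it says that $\sigma_-$ is $\sigma_+$ shifted by a linear function of the outer spins.

Apply Proposition \ref{flip} to the jets (\ref{spinjet}) of $\T_+$. The mean spin of the cell $k^\pm$ is $\bar\sigma\pm\bar\sigma_k$. Hence $y=\bar\sigma$ in (\ref{refl}), and $y_k'=\bar\sigma-\bar\sigma_k$. Thus $J_k'$ and the jet (\ref{spinjet}) of $k^-$ have the same value at the center and on the $D$ outer faces of this cell, and so they coincide. By (\ref{energy}) the shift carries one integrand of (\ref{IRC}) into the other.

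If the outer spins vanish and $\sigma_+\ne0$, each jet of $\T_+$ has $y\ne0$ and $g\ne0$. In the stated cases the energy is therefore positive definite in $\sigma_+$.
\epf

For $D=3$, eq.(\ref{IRC}) is the interaction-round-a-cube TE with its fourteen outer spins. From now on $D=3$. In the Appendix we check that the layer-to-layer transfer matrices of the model (\ref{KG}) with fixed $v_1,v_2,m$ commute for all $v_3$.

The freedom in $\En$ allows one to include models which were not designed to be integrable. Let $e^{-Q}$ be a vertex weight on the cubic lattice, where $Q$ is a positive definite form in six real link spins. Let $\hat e_1,\hat e_2,\hat e_3$ be the standard basis, take $d=3$, and let $4\En$ be $Q$ evaluated on the six numbers $y^{(j)}\pm g^{(j)}(\hat e_j)$. Then $\En>0$ for $y\ne0$. At $v_j=\hat e_j$ the weight (\ref{W}) is $e^{-Q}$, the link spins in direction $j$ being the face means of the component $\sigma^{(j)}$. On a torus with odd periods, taking face means is an invertible change of variables. So we have

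\begin{remark}\label{univ}
Every such Gaussian vertex model belongs to a family of positive solutions of the TE with three rapidities per plane. The choice $Q(a)=\min_s\,[\frac12m^2s^2+\sum_{i=1}^6(a_i-s)^2]$, $m\ne0$, is the nearest-neighbour Gaussian model \cite{BK} written in terms of spins at the midpoints of its bonds. Its correlations decay exponentially.
\end{remark}

\section{The linear mapping $\Rop_{ijk}$ and the tetrahedron equation}

\subsection{The mapping defined by a linear field equation}

We now pass to the vertex language. The line in which the planes $i<j$ meet carries a variable $\psi_{ij}\in U$. For a jet on the cell of the planes $i<j<k$ put $f(x)=y+g(x)$, and define incoming and outgoing values by
\begin{equation}\label{inout}
\begin{array}{lll}
\psi_{ij}=f(-v_k),\qquad&\psi_{ik}=-f(v_j),\qquad&\psi_{jk}=f(-v_i),\\[1mm]
\psi_{ij}'=-f(v_k),&\psi_{ik}'=f(-v_j),&\psi_{jk}'=-f(v_i).
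\end{array}
\end{equation}
If $a$ runs over the lines $ij,\,ik,\,jk$ and $\eta_a=1,\,-1,\,1$, then
\begin{equation}\label{shift}
\psi_a'=\psi_a-2\eta_a\,y .
\end{equation}
Fix a homogeneous linear system $\mathcal L(y,g)=0$, the same for all cells. Suppose that in each cell it has exactly one solution with given incoming values. Then (\ref{shift}) defines a linear mapping $\Rop_{ijk}$, which we let act trivially on the other lines.

\begin{prop}\label{linear}
For generic $v_1,\dots,v_4\in\mathbb{C}^3$,
\begin{equation}\label{TE}
\Rop_{123}\,\Rop_{124}\,\Rop_{134}\,\Rop_{234}=\Rop_{234}\,\Rop_{134}\,\Rop_{124}\,\Rop_{123}.
\end{equation}
\end{prop}
\pf Take $(u_1,\dots,u_4)=(v_1,-v_2,v_3,-v_4)$. Generically the normalization (\ref{circuit}) is possible. Multiply the variable on the face with center $\epsilon_kv_k+\epsilon_lv_l$ by $\epsilon_k\epsilon_l$. This removes the signs in front of $f$ in (\ref{inout}), up to a common sign in each cell, which does not affect $\mathcal L=0$.

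Consider the cell which does not involve the plane $l$. By (\ref{inout}), the line in direction $u_k$ runs from $-u_k$ to $u_k$ if $k<l$, and from $u_k$ to $-u_k$ if $k>l$. So for $k<l$ the line formed by the two remaining planes passes through the faces
\[
u_l-u_k\;\longrightarrow\;\pm(u_k+u_l)\;\longrightarrow\;u_k-u_l\qquad\mbox{in }\T_\pm .
\]
In $\T_+$ it meets first $l^+$ and then $k^+$. In $\T_-$ it meets first $k^-$ and then $l^-$. Thus $\T_+$ represents the right hand side of (\ref{TE}) and $\T_-$ the left hand side.

Given six incoming values, the right hand side produces solutions of $\mathcal L=0$ on $\T_+$ which agree on the inner faces. Proposition \ref{flip} turns them into such solutions on $\T_-$, with the same incoming and outgoing values. By uniqueness these are the solutions produced by the left hand side.
\epf

If the lines $12,13,23,14,24,34$ are numbered $1,\dots,6$, the index sets in (\ref{TE}) become the usual $123,\,145,\,246,\,356$. In our examples both sides are rational in the rapidities, so (\ref{TE}) holds wherever they are defined. For a given cell we write
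\[
\Delta=\det(v_i,v_j,v_k),\qquad G=\mbox{the Gram matrix of }v_i,v_j,v_k .
\]

\subsection{Free bosonic realization}

Let $U=\mathbb{C}^3$, and let $\mathcal L=0$ be the equation $\operatorname{curl}f=\mu\,y$, where $\mu^2=-m^2$. On the line $ij$ we keep the two components $\pop=v_i\cdot\psi_{ij}$ and $\qop=v_j\cdot\psi_{ij}$. We write the formulas for $\Rop_{123}$, with its lines numbered $1,2,3$. Put $y_i=v_i\cdot y$ and $g_{ik}=v_i\cdot g(v_k)$. Then (\ref{shift}) gives
\begin{equation}\label{bosmap}
\begin{array}{lll}
\pop_1'=\pop_1-2y_1,\qquad&\pop_2'=\pop_2+2y_1,\qquad&\pop_3'=\pop_3-2y_2,\\[1mm]
\qop_1'=\qop_1-2y_2,&\qop_2'=\qop_2+2y_3,&\qop_3'=\qop_3-2y_3,
\end{array}
\end{equation}
and from (\ref{inout}) we get
\begin{align*}
e_1&\equiv\qop_1-\qop_2=(g_{32}-g_{23})+y_2+y_3,\\
e_2&\equiv\qop_3-\pop_1=(g_{13}-g_{31})-y_1+y_3,\\
e_3&\equiv\pop_2-\pop_3=(g_{21}-g_{12})-y_1-y_2 .
\end{align*}
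The three brackets are the scalar products of $\operatorname{curl}f$ with $v_2\times v_3$, $v_3\times v_1$ and $v_1\times v_2$. So the field equation is equivalent to
\begin{equation}\label{K}
y_i=\sum_jK_{ij}\,e_j,\qquad K^{-1}=M+\Omega,\qquad M=\mu\Delta\,G^{-1},\qquad
\Omega=\begin{pmatrix}0&1&1\\-1&0&1\\-1&-1&0\end{pmatrix}.
\end{equation}
The mapping closes on the $\pop_a,\qop_a$ and conserves
\begin{equation}\label{centers}
\pop_1+\pop_2,\qquad\qop_2+\qop_3,\qquad\qop_1-\pop_3 .
\end{equation}
These are the three centers of \cite{GPS} in additive form. We use the bracket $\{\qop_a,\pop_b\}=\delta_{ab}$.

\begin{prop}\label{boson}
(i) The mapping (\ref{bosmap}), (\ref{K}) is canonical and satisfies (\ref{TE}).\\
(ii) Every linear canonical mapping which conserves (\ref{centers}) has the form (\ref{bosmap}) with $y=Ke$ for some matrix $K$. If $K$ and $K^{-1}-\Omega$ are invertible, it belongs to the family (\ref{K}).\\
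(iii) For generic parameters, the Gaussian mapping of \cite{GPS} is a member of this family with $m^2v_1^2=m^2v_2^2=m^2v_3^2=1$.
\end{prop}
\pf (i) The TE follows from Proposition \ref{linear}. For a linear function $z$ of the $\pop_a,\qop_a$ put $\alpha_i=\{z,e_i\}$. Then (\ref{bosmap}) reads $z'=z+2\alpha^TKe$. Since $\{e_i,e_j\}=-\Omega_{ij}$, two such functions satisfy
\[
\{z',\tilde z'\}-\{z,\tilde z\}=2\,\alpha^T\left(K^T-K-2K\Omega K^T\right)\tilde\alpha .
\]
For invertible $K$ this vanishes identically if and only if $K^{-1}-\Omega$ is symmetric.

(ii) If a canonical mapping fixes the centers, then $z'-z$ commutes with them, so it is a combination of the $e_i$. It vanishes when $\alpha=0$, because $z$ is then a combination of the centers. This gives $K$. If $M=K^{-1}-\Omega$ is symmetric and invertible, take $\mu=1$ and complex vectors with $G=(\det M)M^{-1}$. Then $\Delta=\pm\det M$, and reversing all three vectors if necessary we obtain (\ref{K}).

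(iii) The adjugate of $M$ is $\mu^2G$. Each principal $2\times2$ minor of $M+\Omega$ exceeds that of $M$ by one. Hence
\begin{equation}\label{diag}
K_{ii}=\frac{1-m^2v_i^2}{\det(M+\Omega)} .
\end{equation}
The Gaussian mapping of \cite{GPS} is the differential of a canonical mapping of variables $\mathsf u_a,\mathsf w_a$, with $\qop_a=d\log\mathsf u_a$ and $\pop_a=d\log\mathsf w_a$. It conserves (\ref{centers}). With $E_1=\mathsf u_1/\mathsf u_2$, $E_2=\mathsf u_3/\mathsf w_1$, $E_3=\mathsf w_2/\mathsf w_3$, it is given by
\[
\frac{\mathsf w_1'}{\mathsf w_1}=E_3+E_2E_3+\kappa_3E_2,\qquad
\frac{\mathsf u_1}{\mathsf u_1'}=\frac{\kappa_1E_1E_3+\kappa_3+\kappa_1\kappa_3E_1}{\kappa_2E_3},\qquad
\frac{\mathsf u_3'}{\mathsf u_3}=\frac{E_2+1+\kappa_1E_1}{E_1E_2}.
\]
The logarithmic differentials of these ratios are $-2y_1,\,2y_2,\,-2y_3$, and $e_i=d\log E_i$. The $i$-th ratio does not contain $E_i$, so $K_{ii}=0$. The conditions of (ii) hold generically, since at $\kappa_i=1$, $E=(1,2,1)$ we find
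\[
\det K=\frac1{40},\qquad K^{-1}-\Omega=\begin{pmatrix}10/3&-4&13/3\\-4&9/2&-5\\13/3&-5&16/3\end{pmatrix},\qquad\det(K^{-1}-\Omega)=\frac16 .
\]
Now (\ref{diag}) gives the claim.
\epf

For real $M$ the mapping is the conjugation by a unitary metaplectic operator on $L^2(\mathbb{R}^3)$. By Schur's lemma four such operators satisfy (\ref{TE}) up to a phase.

\section{Two-state realization of $\Rop_{ijk}$}

\subsection{An $8\times8$ matrix linear in $m$}\label{secferm}

Let $U=\mathbb{C}^2$. Write $\gamma(n)$ for the scalar product of a vector $n$ with the Pauli matrices, and $\varepsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $\gamma(n)^2=n^2$, and $\gamma(n)\varepsilon$ is symmetric. For $\mathcal L=0$ we take the Dirac equation $\sum_j\gamma(\hat e_j)g(\hat e_j)+my=0$. With $n_{ij}=v_i\times v_j$ it reads
\[
\gamma(n_{ij})g(v_k)-\gamma(n_{ik})g(v_j)+\gamma(n_{jk})g(v_i)+m\Delta\,y=0,
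\]
or, by (\ref{inout}), $\sum_a\gamma(n_a)(y-\eta_a\psi_a)+m\Delta y=0$. We introduce
\[
\theta_a=\gamma(n_a)\psi_a,\qquad\Theta=\theta_{ij}-\theta_{ik}+\theta_{jk},\qquad n=n_{ij}+n_{ik}+n_{jk}.
\]
Then $y=(m\Delta+\gamma(n))^{-1}\Theta$, and the mapping (\ref{shift}) becomes
\begin{equation}\label{fermap}
\theta_a'=\theta_a-2\eta_a\,\gamma(n_a)\,\bigl(m\Delta+\gamma(n)\bigr)^{-1}\Theta .
\end{equation}

Now give each line one fermion mode $\mathbf f_a,\mathbf f_a^\dagger$, with occupation number $\nu_a=0,1$. Factorize the symmetric matrix $2\gamma(n_a)\varepsilon$ as $\xi_a\tilde\xi_a^T+\tilde\xi_a\xi_a^T$ with $\xi_a,\tilde\xi_a\in\mathbb{C}^2$, and represent $\theta_a$ by $\xi_a\mathbf f_a+\tilde\xi_a\mathbf f_a^\dagger$. The components then satisfy
\begin{equation}\label{cliff}
\theta_{a,\alpha}\theta_{b,\beta}+\theta_{b,\beta}\theta_{a,\alpha}=2\,\delta_{ab}\,(\gamma(n_a)\varepsilon)_{\alpha\beta}.
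\end{equation}

\begin{prop}\label{fermion}
For all $m$ and all rapidities, the even operators
\begin{equation}\label{Rferm}
\R_{ijk}=m\,\det(v_i,v_j,v_k)+P,\qquad P=\tfrac12\,(\Theta_1\Theta_2-\Theta_2\Theta_1),
\end{equation}
satisfy (\ref{TE}) on the Fock space of the six lines, with no scalar factor.
\end{prop}
\pf In the Clifford algebra (\ref{cliff}) the claim is a polynomial identity, so we may take the parameters generic. From (\ref{cliff}) and $\varepsilon^2=-1$,
\[
[P,\theta_a]=2\eta_a\gamma(n_a)\Theta,\qquad[P,\Theta]=2\gamma(n)\Theta,\qquad P^2=n^2 .
\]
$P$ anticommutes with $\Theta_1$ and $\Theta_2$, so $\R\,\Theta=(m\Delta+\gamma(n))\Theta$. Multiplying (\ref{fermap}) from the left by $\R$ gives
\[
\R\,\theta_a'=\R\,\theta_a-[P,\theta_a]=\theta_a\R .
\]
Since $\R\,(m\Delta-P)=m^2\Delta^2-n^2$, the operator $\R$ is invertible and implements (\ref{fermap}) by conjugation.

The twelve $\theta_{a,\alpha}$ generate all $64\times64$ matrices. By Proposition \ref{linear} the two products in (\ref{TE}) therefore differ by a scalar $\rho$, which is rational in $m$. Taking determinants gives $\rho^{64}=1$, so $\rho$ does not depend on $m$. On both sides the coefficient of $m^4$ is the product of the four $\Delta$'s. Hence $\rho=1$.
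\epf

\subsection{Removing the fermionic signs}\label{seccol}

Written in matrix elements, Proposition \ref{fermion} contains the signs of a graded tensor product. They can be absorbed into local weights. Give every edge of a cell a colour $s\in\mathbb{Z}_2$, and let the occupation number of a face be the sum of its four colours. The edges of the cells are dual to the two-dimensional pieces of the lattice planes, which is where the colours are placed in \cite{Zam}.

Draw each $v_j$ as the planar vector $(j,1)$. By (\ref{inout}) the incoming faces of a cell become a rhombus tiling of a hexagon, and the outgoing faces become its other tiling. The six incoming faces of (\ref{TE}) tile an octagon, and each factor of (\ref{TE}) re-tiles one hexagon inside it.

A \emph{sweep} of a tiling moves an ascending path of edges from the left boundary to the right boundary, crossing the rhombi $r_1,r_2,\dots$ one at a time. Let $\beta_r$ be the sum of the colours on the part of the path below $r$, at the moment when $r$ is crossed. To the coloured tiling we assign the vector
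\begin{equation}\label{state}
|s\rangle=(-1)^{\sum_r\nu_r\beta_r}\;|\nu_{r_1}\rangle\otimes|\nu_{r_2}\rangle\otimes\cdots
\end{equation}
of the graded tensor product. Any two sweeps are connected by exchanges of consecutive rhombi $r,r'$ which have no common edge \cite{Eln}. If $r$ is the lower one on the path, the exchange changes $\beta_{r'}$ by $\nu_r$. This cancels the sign $(-1)^{\nu_r\nu_{r'}}$ of the graded product. So $|s\rangle$ does not depend on the sweep.

\begin{defin}
The weight $S_{ijk}$ of a cell, a function of its twelve colours, is the coefficient of $|s\rangle_{\rm out}$ in $\R_{ijk}|s\rangle_{\rm in}$. Here the two vectors are (\ref{state}) for the two tilings of the hexagon.
\end{defin}

\begin{prop}\label{colour}
For every colouring of the 24 outer edges the weights $S$ satisfy the ordinary, ungraded TE
\begin{equation}\label{TEcol}
\sum_{\rm inner\ colours}\;\prod_{\T_+}S\;=\sum_{\rm inner\ colours}\;\prod_{\T_-}S .
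\end{equation}
\end{prop}
\pf When a hexagon is re-tiled, use sweeps which cross its three rhombi consecutively and agree elsewhere. The exponent in (\ref{state}) is then the sum of three terms: the exponent of the hexagon alone, the terms of the other rhombi, and $\beta_0\sum\nu_r$. Here $\beta_0$ is the sum of the colours below the hexagon, and $\sum\nu_r$ runs over its three rhombi, so it is the sum of the colours on its boundary. The last two terms are the same before and after the re-tiling. Since $\R_{ijk}$ is even, $S_{ijk}$ is also its matrix element between the vectors (\ref{state}) of the whole tilings. In a product of four weights the signs of the intermediate vectors cancel.

Each side of (\ref{TEcol}) has four inner colours $s_1,\dots,s_4$, and the inner face $ij$ has $\nu_{ij}=s_i+s_j+\mbox{outer colours}$. Evenness of the four $\R$'s imposes conditions of rank three on the six inner $\nu_{ij}$. Every colouring satisfies these conditions, so the sixteen colourings produce each of their eight solutions twice. Hence each side of (\ref{TEcol}) is twice the matrix element of one side of (\ref{TE}), taken between the same two vectors. Now use Proposition \ref{fermion}.
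\epf

\section{The partition function and the phase transition}

Consider the regular $L\times L\times L$ lattice with real independent rapidities $v_1,v_2,v_3$, real $m\ne0$ and odd $L$. Let $Z_B$ be the partition function of the positive model (\ref{W}), (\ref{KG}) with periodic boundary conditions. Let $Z_F=\operatorname{Tr}\R_L$, where $\R_L$ is the ordered product of the $L^3$ operators (\ref{Rferm}), acting on the Fock space of the $3L^2$ lines.

In terms of colours, $Z_F$ corresponds to a particular boundary condition. The argument of Sec.\ref{seccol} applies to the whole box, which is drawn as a large hexagon. Since the box is a ball, occupation numbers of even parity at each cell, compatible with given boundary colours, come from a colouring. It is unique up to changing the six colours at any inner corners. So the sum over the inner colours is $2^{(L-1)^3}$ times a matrix element of $\R_L$, and $Z_F$ is a signed sum of these matrix elements over boundary colourings.

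For $Z_B$ we use Fourier modes. By (\ref{spinjet}), a mode with wave numbers $k_j$ has $|y|=\prod_j|\cos(k_j/2)|$ and $g(v_j)=it_jy$, where $t_j=\tan(k_j/2)$. For odd $L$ we have $\prod_{l=1}^L\cos^2(\pi l/L)=4^{1-L}$. This gives the first of the formulas
\begin{equation}\label{Z}
Z_B^{-2}=2^{6L^2}\left(\frac{|\Delta|}{16\pi}\right)^{L^3}\Pi_L,\qquad
Z_F^{2}=2^{6L^2}\Delta^{2L^3}\,\Pi_L,\qquad
\Pi_L=\prod_t\left(m^2+t^TG^{-1}t\right),
\end{equation}
where each $t_j$ runs over $\tan(\pi l/L)$, $l=1,\dots,L$. The second formula is derived in the Appendix.

Define a norm on $\mathbb{R}^3$ by $h(\sum_jx_jv_j)=\sum_j|x_j|$. Its unit ball is the octahedron with vertices $\pm v_j$.

\begin{prop}\label{free}
As $L\to\infty$ through odd values,
\[
L^{-3}\log Z_B\to\tfrac12\log\frac{16\pi}{|\Delta|}-\tfrac12\,\Phi(m),\qquad
L^{-3}\log|Z_F|\to\log|\Delta|+\tfrac12\,\Phi(m),
\]
where, with $d\omega$ the area element of the unit sphere,
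\begin{equation}\label{Phi}
\Phi(m)=\frac1{2\pi}\int_{S^2}\left[\log\bigl(h(\omega)+|m|\bigr)+\frac{h(\omega)}{h(\omega)+|m|}\right]d\omega .
\end{equation}
This function is real analytic for $m\ne0$. For $|m|\max_j|v_j|<1$,
\begin{equation}\label{vol}
\Phi(m)=\Phi_0(m^2)-\frac1\pi\operatorname{Vol}(\mathcal O_m),\qquad
\operatorname{Vol}(\mathcal O_m)=\tfrac43\,|\Delta|\,|m|^3+O(|m|^5).
\end{equation}
Here $\Phi_0$ is analytic, and $\mathcal O_m$ is the octahedron with vertices $\pm mv_j$ in the Klein model of hyperbolic space.
\end{prop}
\pf Let $m>0$. The quantity $L^{-3}\log\Pi_L$ is a Riemann sum in the $k_j$, and for a suitable constant $C$
\[
\log m^2\le\log(m^2+t^TG^{-1}t)\le C+\sum_j\log(1+t_j^2).
\]
The Riemann sums of $\log(1+t_j^2)$ equal $(1-1/L)\log4$ and converge to its mean $\log 4$. By the generalized dominated convergence theorem, $L^{-3}\log\Pi_L$ tends to the mean $\Phi$ of $\log(m^2+p^2)$. Here $p$ is defined by $v_j\cdot p=t_j$, and the $t_j$ are independent standard Cauchy variables.

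The mean of $e^{ip\cdot x}$ is $e^{-h(x)}$, and $(m^2+p^2)^{-1}$ is the Fourier transform of $e^{-m|x|}/(4\pi|x|)$. Therefore
\[
\frac{d\Phi}{dm}=2m\int\frac{e^{-m|x|-h(x)}}{4\pi|x|}\,d^3x=\frac1{2\pi}\int_{S^2}\frac{m\,d\omega}{(h(\omega)+m)^2}.
\]
The right hand side of (\ref{Phi}) has the same derivative, and both functions are $2\log m+o(1)$ for $m\to\infty$. This proves (\ref{Phi}).

With $|m|$ replaced by $m$, the integral (\ref{Phi}) is holomorphic in the disc $|m|<\min_{S^2}h=1/\max_j|v_j|$. Its even part is $\Phi_0$. With $\varrho=m/h(\omega)$, the odd part of the integrand is
\[
\operatorname{artanh}\varrho-\frac{\varrho}{1-\varrho^2}=-2\int_0^\varrho\frac{r^2\,dr}{(1-r^2)^2}.
\]
The boundary of $\mathcal O_m$ is $r=\varrho$, and the volume element of the Klein model is $r^2(1-r^2)^{-2}dr\,d\omega$. This gives (\ref{vol}).
\epf

\begin{remark}
The two-state weights are linear in $m$, yet the third derivative of their free energy jumps at $m=0$. So this model has a third order phase transition. In the positive model the energy is linear in $m^2$. The singular term $(m^2)^{3/2}$ gives the specific heat exponent $\alpha=\frac12$ of the three-dimensional Gaussian critical point. At the values $m^2v_j^2=1$ of Proposition \ref{boson}(iii) the octahedron is ideal.
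\end{remark}

\section{Correlation functions on an irregular lattice}

Take a locally finite family of planes $v_j\cdot x=b_j$ in $\mathbb{R}^3$. Assume that all regions are bounded and that exactly three planes pass through each vertex. No periodicity is required. The spins sit in the regions. A vertex $A$ carries the weight (\ref{W}), (\ref{KG}) with volume $V_A$, its eight regions being labelled by the signs $\epsilon_j$ of $v_j\cdot x-b_j$.

For $p\in\mathbb{R}^3$ put $t_j=v_j\cdot p$. Let $\tau_p$ be the complex spin configuration which equals 1 in a fixed region, and is multiplied by $(1+it_j)/(1-it_j)$ whenever the plane $j$ is crossed in the direction $v_j$. By (\ref{spinjet}) its jet at $A$ is $(\chi_A,\;ip\,\chi_A)$, where
\[
\chi_A(p)=\tau_p(A_{---})\prod_{j\ni A}\frac1{1-it_j}.
\]
The product runs over the planes through $A$, and $A_{---}$ is the region on their negative sides.

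The energy depends only on the jets, so we regard these as the observables. By a Gibbs state we mean a probability measure on the jets of spin configurations which, under a shift of any one spin, changes by the ratio of the Boltzmann weights.

\begin{prop}\label{corr}
For every $m\ge0$ the centered Gaussian field of jets with covariance
\begin{equation}\label{cov}
\left\langle\binom{y_A}{g_A}\bigl(y_B,\;g_B^T\bigr)\right\rangle=
\int\frac{d^3p}{(2\pi)^3}\;\frac{\chi_A(p)\,\overline{\chi_B(p)}}{p^2+m^2}\,\binom{1}{ip}\bigl(1,\;-ip^T\bigr)
\end{equation}
is a Gibbs state. The covariance depends only on the planes which meet the segment $AB$.
\end{prop}
\pf We first show that the $\chi_A$ are orthogonal, like the Malmquist-Takenaka functions of one variable:
\begin{equation}\label{orth}
\int\frac{d^3p}{(2\pi)^3}\,\chi_A\overline{\chi_B}=\frac{\delta_{AB}}{V_A}.
\end{equation}
For $A=B$ this follows from $\int dt/(1+t^2)=\pi$. Let $A\ne B$ and $x=A-B$. A plane which misses the segment $AB$ contributes the factor 1 to $\chi_A\overline{\chi_B}$. A plane which contains it contributes $(1+t_j^2)^{-1}$ and has $v_j\cdot x=0$. For the other planes let $\pm$ be the sign of $v_j\cdot x$. Such a plane contributes $(1\mp it_j)^{-1}$ if it passes through $A$ or $B$, and $(1\pm it_j)/(1\mp it_j)$ otherwise. So on a line $p+\zeta x$ the integrand is holomorphic for $\operatorname{Im}\zeta\ge0$. It is $O(\zeta^{-2})$, because at least one plane passes through $A$ only and one through $B$ only. Its integral along every such line vanishes, which gives (\ref{orth}).

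The matrix (\ref{cov}) is finite and positive semidefinite. It is real because $\overline{\chi_A(p)}=\chi_A(-p)$. A linear relation which holds between the jets of all spin configurations holds for $\tau_p$, and hence almost surely. These relations have a countable basis, so almost surely the jets come from a spin configuration.

Fix a region, and let $(\tilde y_A,\tilde g_A)$ be the jets of the configuration which is 1 there and 0 elsewhere. The derivative of the energy with respect to the spin of this region is
\[
F=\sum_AV_A\,(\tilde g_A\cdot g_A+m^2\tilde y_Ay_A).
\]
By the Cameron-Martin formula, the Gibbs property follows from
\begin{equation}\label{SD}
\langle Fy_B\rangle=\tilde y_B,\qquad\langle Fg_B\rangle=\tilde g_B\qquad\mbox{for all }B .
\end{equation}
For two jets on a cell, $V(\tilde g\,y+\tilde y\,g)$ is the sum over the six faces of the outer area vector times the two face values. These terms cancel between adjacent cells. Applied to $\tau_p$ this gives
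\[
\sum_AV_A\,\tilde g_A\,\chi_A=-ip\,Y(p),\qquad Y(p)\equiv\sum_AV_A\,\tilde y_A\,\chi_A .
\]
So $F$ takes the value $(p^2+m^2)Y(p)$ on $\tau_p$. By (\ref{cov}), the left hand sides of (\ref{SD}) are the integrals of $Y\overline{\chi_B}$ and $-ipY\overline{\chi_B}$. By (\ref{orth}) they equal $\tilde y_B$ and $\tilde g_B$.
\epf

\begin{remark}\label{tails}
On the regular lattice the Fourier transform of $\langle y_Ay_B\rangle$ is $V^{-1}(m^2+t^TG^{-1}t)^{-1}$ with $t_j=\tan(k_j/2)$. Near $k=0$ this has the Ornstein-Zernike form with length $1/m$, and its value at $k=0$ diverges as $m^{-2}$. It is not analytic on the lines where two of the $k_j$ equal $\pi$, which carry the zero-energy ``hourglass'' modes of \cite{FB}. So in the model (\ref{KG}), unlike that of Remark \ref{univ}, a staggered part of the correlations decays more slowly than exponentially for all $m$.
\end{remark}

\section{Conclusions}

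The box discretization of a free field theory is invariant under moving the lattice planes, whatever the lengths of the rapidity vectors. This gives solutions of the unmodified tetrahedron equation in which the mass is a free parameter. One has positive weights, another has two-valued spins, and both have a three-dimensional critical point with an exactly known free energy. So the tetrahedron equation can describe 3D phase transitions. The Gaussian mapping of \cite{GPS} is the case in which all rapidities have length $1/m$, and the critical point is reached by dropping this condition.

It remains open whether the Fermat curve weights have a similar deformation, and whether a solution with a temperature can have both finitely many states and positive weights.

\section{Appendix}

\subsection{Calculation of $Z_F$}

If an element of the complex spin group in even dimension acts on the Clifford generators by the matrix $X$, the square of its trace on the Fock space is $\det(1+X)$. Indeed, on a maximal torus both are $\prod_j4\cos^2(\phi_j/2)$. By the proof of Proposition \ref{fermion}, $\R/\sqrt{\mathcal N}$ lies in the spin group if $\mathcal N=m^2\Delta^2-n^2\ne0$. Hence
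\[
Z_F^2=\mathcal N^{L^3}\det(1+X_L),
\]
where $X_L$ is the ordered product of the $L^3$ mappings $X$ given by (\ref{fermap}).

Consider the space of the incoming values of all cells. Let $\mathcal A$ apply $X$ in every cell and pass each result to the next cell on its line, with a factor $-1$ when the line leaves the box and re-enters on the opposite side. Write $\mathcal A=\mathcal A_0+\mathcal A_1$, where $\mathcal A_1$ contains the re-entering terms. Then $\mathcal A_0$ is nilpotent, and
\[
\det(1-\mathcal A)=\det\bigl(1-\mathcal A_1(1-\mathcal A_0)^{-1}\bigr)=\det(1+X_L).
\]
By Fourier transformation, $\det(1-\mathcal A)$ is the product of $\det(1-\mathsf zX)$ over all $\mathsf z=\operatorname{diag}(z_a)$ with $z_a^L=-1$. Since $X-1$ factors through $\Theta\in\mathbb{C}^2$, this reduces to a $2\times2$ determinant:
\[
\det(1-\mathsf zX)=\mathcal N^{-1}\prod_a(1-z_a)^2\;\det\Bigl(m\Delta+\sum_a\frac{1+z_a}{1-z_a}\,\gamma(n_a)\Bigr).
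\]
For odd $L$ the fractions run over the symmetric set $i\tan(\pi l/L)$. Up to sign and order, the $n_a/\Delta$ form the basis dual to the $v_j$. So the last determinant runs over the values $\Delta^2(m^2+t^TG^{-1}t)$. Finally $\prod_{z^L=-1}(1-z)=2$. This proves (\ref{Z}) for $\mathcal N\ne0$, and by continuity in general.

\subsection{Commuting transfer matrices of the positive model}

Take $m\ne0$ and a periodic $L\times L$ layer spanned by $v_1,v_2$, with $L$ odd. The face means can then be used as variables instead of the spins. Let $a,b$ be their amplitudes below and above the layer in the mode $(k_1,k_2)$, so that $y=(a+b)/2$ and $g(v_3)=(b-a)/2$. Let $p$ be the vector in the plane of $v_1,v_2$ with $v_j\cdot p=\tan(k_j/2)$, and let $\ell$ be the distance of $v_3$ from this plane. Up to a factor independent of $v_3$, the energy of the mode is
\[
\ell\,(m^2+p^2)\,|y|^2+\ell^{-1}\,|g(v_3)-i(v_3\cdot p)\,y|^2=\alpha\,(|a|^2+|b|^2)-2\operatorname{Re}(\beta\,\bar ab).
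\]
Its determinant $\lambda=\alpha^2-|\beta|^2=(m^2+p^2)/4$ does not depend on $v_3$. Composing two such Gaussian kernels gives a third one, with
\[
\alpha''=\frac{\alpha\alpha'+\lambda}{\alpha+\alpha'},\qquad\beta''=\frac{\beta\beta'}{\alpha+\alpha'},
\]
and a prefactor which depends only on $\alpha+\alpha'$. All of this is symmetric in the two layers, so the transfer matrices commute.

\end{document}
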